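\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{Nilpotent structures via heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{H\"ormander vector fields; heat kernel; doubling property; polynomial growth; nilpotent Lie groups; Grushin operators}

\begin{abstract}
We consider a sum of squares of divergence-free H\"ormander vector fields on a complete manifold, and assume only that the $k$-th derivatives of its heat semigroup are $O(t^{-k/2})$ on $L^1$ and $L^\infty$. We prove that the measure is then doubling and that all derivatives of the heat kernel satisfy Gaussian estimates. Unless it is compact, the manifold fibres over a nontrivial homogeneous space of a nilpotent Lie group, from which all its polyharmonic functions of polynomial growth are lifted. We then prove a theorem of Gromov type: the fibres are compact, and the fibration preserves distances up to a sublinear power, if and only if the flows of the vector fields asymptotically preserve smoothness. In this case the volume grows like an integer power of the radius.
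\end{abstract}
\maketitle

\section{Introduction}
The theory of function spaces associated with a sum of squares $\Ls=-\sum_j X_j^2$ rests on the regularizing effect of the heat semigroup $T_t=\e^{-t\Ls}$. For regularities below one, the algebra property of Sobolev spaces follows from gradient estimates~\cite{CRTN,BCF}. For homogeneous Besov and Triebel--Lizorkin spaces of arbitrary positive regularity, it was proved by Bruno~\cite{Bruno} when the measure is doubling and \emph{all} the derivatives of the heat kernel along the $X_j$'s satisfy Gaussian estimates at \emph{all} times. This paper is about the inverse problem: which geometries allow such estimates?

The examples in~\cite{Bruno} are nilpotent Lie groups and the Grushin operator. Other instances, such as those in~\cite{RS,BB}, are also obtained from nilpotent groups, whereas for small times and on compact sets H\"ormander's condition is enough, see e.g.~\cite{Street}. Within the class of Lie groups of polynomial growth, the role of nilpotency is understood. Alexopoulos~\cite{Alex} found that second order estimates may fail, and ter Elst, Robinson and Sikora~\cite{ERS} proved that they hold exactly on local direct products of a compact and a nilpotent group; see also~\cite{Dungey}. These results start from a group whose growth is known to be polynomial, and use its structure theory. We shall assume neither a Lie group action nor any bound on the volume. Our hypothesis is
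\begin{equation}\label{eq:intro}
\|X_{j_1}\cdots X_{j_k}T_t\|_{p\to p}\leq C_k\, t^{-k/2},\qquad t>0,\quad p=1,\infty .
\end{equation}
Unlike a Gaussian estimate, it involves neither balls nor a dimension.

We shall first prove that~\eqref{eq:intro} is equivalent to the doubling property together with Gaussian estimates for the heat kernel and all its derivatives (Theorem~\ref{thm:gauss}). One derivative on $L^\infty$ and three on $L^1$ already give doubling and the Poincar\'e inequality. In particular, the volume growth is polynomial.

We shall then exhibit the nilpotent group. There is a canonical fibration $\pi\colon M\to G_0\backslash G$ of the underlying manifold over a homogeneous space of a stratified group $G$, which carries the $X_j$'s to the generators of $G$. Under~\eqref{eq:intro} the base is nontrivial whenever $M$ is noncompact, and the solutions of $\Ls^nu=0$ of polynomial growth are lifts of polynomials on the base (Theorem~\ref{thm:liouville}). This extends to every system satisfying~\eqref{eq:intro} the Liouville theorems for powers of sub-Laplacians and Grushin operators in~\cite{Geller} and~\cite[Section 8]{Bruno}.

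Our last main result, Theorem~\ref{thm:gromov}, is an analogue for vector fields of Gromov's theorem on groups of polynomial growth~\cite{Gromov}. On $\R^n$, translations preserve smoothness. We call $(T)$ an asymptotic form of this property, in which translations are replaced by the flows of the $X_j$'s. Under~\eqref{eq:intro}, property $(T)$ holds if and only if the fibres of $\pi$ are compact and, for a fixed $o\in M$ and some $\eta>0$,
\[
d(x,y)=d(\pi(x),\pi(y))+O\big((1+d(o,x))^{1-\eta}\big).
\]
The volume of $B(o,R)$ is then comparable with $R^Q$ for large $R$, with $Q$ an explicit integer. On homogeneous spaces of Lie groups of polynomial growth, $(T)$ follows from~\eqref{eq:intro}.

Some of our tools have a history. In the proof of doubling, finite dimensionality comes from a bound on the Fisher information of the heat kernel; on the line, bounds on Fisher information in terms of smoothness appear in~\cite{BCG}. Doubling is derived from a dimension-free curvature condition on graphs of bounded degree in~\cite{GHH}, and from pointwise Li--Yau inequalities on Dirichlet spaces in~\cite{LY}. Our proof of the Poincar\'e inequality follows Kusuoka and Stroock~\cite{KS}, in a total variation form also used in~\cite{GHH}. Producing a linear group from a finite-dimensional space of functions of polynomial growth is the idea of Kleiner's proof of Gromov's theorem~\cite{Kleiner}.

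Let us also point out two limitations. We take the vector fields to be divergence free, as they are in the examples of~\cite{Bruno}, though this is not required there. Moreover, we do not know whether~\eqref{eq:intro} alone forces the fibres of $\pi$ to be compact.

\smallskip

The paper is organized in the following way. After fixing the setting, we collect in Section~\ref{sec:heat} some estimates for the heat semigroup. Section~\ref{sec:gauss} deals with doubling and Gaussian estimates, and Section~\ref{sec:poly} with polynomials and the fibration $\pi$. Property $(T)$ is studied in Section~\ref{sec:T}. Section~\ref{sec:ex} specializes the results to homogeneous spaces and Grushin operators.

\subsection{Setting of the paper}
Let $M$ be a connected smooth manifold and $\mu$ a measure on $M$ with smooth positive density. Let $X_1,\dots,X_\kappa$ be smooth real vector fields which satisfy H\"ormander's condition and are divergence free with respect to $\mu$. We suppose that their control distance $d$ is complete. Then closed balls are compact, and the flows of the $X_j$'s exist for all times and preserve $\mu$.

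We denote by $\Ls$ the Friedrichs extension of $-\sum_jX_j^2$. The semigroup $T_t=\e^{-t\Ls}$ is sub-Markovian, and has a smooth symmetric kernel $H_t(x,y)\geq0$. By hypoellipticity, $T_tf$ is smooth for $f\in L^\infty$ and can be differentiated under the integral sign. For $J=(j_1,\dots,j_k)$ we write $X_J=X_{j_1}\cdots X_{j_k}$ and $|J|=k$. Thus
\[
\|X_JT_t\|_{\infty\to\infty}=\sup_x\|(X_J)_xH_t(x,\cdot)\|_1,\qquad
\|X_JT_t\|_{1\to1}=\sup_y\|X_JH_t(\cdot,y)\|_1 .
\]

\begin{definition}
For $p\in\{1,\infty\}$ and $k\geq 1$, we say that $(R^p_k)$ holds if $\|X_JT_t\|_{p\to p}\leq Ct^{-|J|/2}$ for all $t>0$ and $|J|\leq k$. We call $T_t$ \emph{smoothing} if $(R^1_k)$ and $(R^\infty_k)$ hold for every $k$.
\end{definition}

\subsection{Notation}
We fix $o\in M$, and put $d(x)=d(o,x)$, $V(x,r)=\mu(B(x,r))$ and $\nabla f=(X_1f,\dots,X_\kappa f)$. Functions are real valued. The symbol $\lesssim$ denotes inequality up to a multiplicative constant, and $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold.

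A \emph{word} is a finite sequence $g=(j_1,s_1)\cdots(j_n,s_n)$ of \emph{letters} $(j_i,s_i)\in\{1,\dots,\kappa\}\times\R$. Its \emph{length} is $|g|=\sum_i|s_i|$. The point $xg$ is reached from $x$ by following $X_{j_1}$ for time $s_1$, then $X_{j_2}$ for time $s_2$, and so on; we set $\tau_gf(x)=f(xg)$. Words are concatenated and inverted in the obvious way, and $\delta_\theta g$ is obtained by multiplying all the $s_i$'s by $\theta$. One has $d(x,xg)\leq|g|$. Conversely, by approximation of controls and Chow's theorem, for all $x,y$ there is $g$ with $xg=y$ and $|g|\lesssim1+d(x,y)$.

We denote by $G_k$, $k\geq1$, the free stratified group of step $k$ with generators $\xi_1,\dots,\xi_\kappa$. The image of a word in $G_k$ is $[g]=\exp(s_1\xi_{j_1})\cdots\exp(s_n\xi_{j_n})$. For $Y$ in the Lie algebra, with components $Y_\ell$ in the layers, let $\|Y\|=\max_\ell|Y_\ell|^{1/\ell}$. Then $\|\log[g]\|\lesssim|g|$, and by~\cite[Lemma 1.40]{FS}
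\begin{equation}\label{eq:ballbox}
\text{every $\exp Y$ equals $[g]$ for some $g$ with $O(1)$ letters and $|g|\lesssim\|Y\|$.}
\end{equation}

\section{Displacement and Fisher information of the heat semigroup}\label{sec:heat}
For an open set $\Omega$, let $T_t^\Omega$ be the heat semigroup with Dirichlet conditions on $\Omega$, and $H^\Omega_t\leq H_t$ its kernel.

\begin{lemma}\label{lem:disp}
Suppose $(R^1_1)$ holds. Then $T_t1=1$ and $\int_M d(x,y)H_t(x,y)\,d\mu(y)\lesssim\sqrt t$ for all $x\in M$ and $t>0$. Moreover, $T_t^\Omega1(x)\geq1-C\sqrt t/r$ whenever $B(x,r)\subset\Omega$.
\end{lemma}

\begin{proof}
The function $\phi=(r-d(x,\cdot))_+$ has compact support and $|X_j\phi|\leq1$. Hence
\[
|\partial_sT_s\phi(z)|=\Big|\int_M\nabla\phi\cdot\nabla H_s(z,\cdot)\,d\mu\Big|\lesssim s^{-1/2},
\]
and $\|T_t\phi-\phi\|_\infty\leq C\sqrt t$. At the point $x$ this gives
\[
r(1-T_t1(x))+\int_M\min(r,d(x,y))H_t(x,y)\,d\mu(y)\leq C\sqrt t,
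\]
and the first two statements follow by letting $r\to\infty$. Since $\phi=0$ outside $\Omega$, the strong Markov property gives
\[
T_t\phi(x)-T^\Omega_t\phi(x)\leq\sup_{s\leq t}\,\sup_{M\setminus\Omega}T_s\phi\leq C\sqrt t.
\]
Therefore $rT_t^\Omega1(x)\geq T_t^\Omega\phi(x)\geq r-2C\sqrt t$.
\end{proof}

We shall compare $d$ with the total variation pseudo-distances
\[
D_t(x,y)=\|H_t(x,\cdot)-H_t(y,\cdot)\|_1=\sup_{\|f\|_\infty\leq1}|T_tf(x)-T_tf(y)|.
\]

\begin{lemma}\label{lem:tv}
Suppose $(R^1_1)$ and $(R^\infty_1)$ hold. There is $A\geq1$ such that, for all $x,y\in M$ and $t>0$,
\begin{itemize}
\item[\emph{(1)}] $D_t(x,y)\leq A\,d(x,y)/\sqrt t$;
\item[\emph{(2)}] if $D_t(x,y)\leq1$, then $d(x,y)\leq A\sqrt t$.
\end{itemize}
\end{lemma}

\begin{proof}
To get (1), integrate $(R^\infty_1)$ along horizontal curves. If $d(x,y)=2r$, the balls $B(x,r)$ and $B(y,r)$ are disjoint. By Lemma~\ref{lem:disp} they carry all but $C\sqrt t/r$ of the mass of $H_t(x,\cdot)$ and $H_t(y,\cdot)$ respectively. Thus $D_t(x,y)\geq2-4C\sqrt t/r$, whence (2).
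\end{proof}

The letter $A$ will keep this meaning from now on.

\begin{lemma}\label{lem:fisher}
Suppose $(R^1_3)$ holds, and let $u=H_t(x,\cdot)$. Then, uniformly in $x$ and $t$,
\[
\int_{\{u>0\}}\frac{|\nabla u|^2}{u}\,d\mu\lesssim\frac1t .
\]
\end{lemma}

\begin{proof}
We start from the classical Glaeser inequality. Let $\varphi\geq0$ be smooth on $\R$ with $\varphi(0)>0$, and put $b=\sup_{[-r,r]}|\varphi''|$. Taylor's formula and the positivity of $\varphi$ give $|\varphi'(0)|\leq\varphi(0)/s+sb/2$ for $0<s\leq r$. With $s^2=\varphi(0)/(b+r^{-2}\varphi(0))$ we obtain
\[
\frac49\,\frac{\varphi'(0)^2}{\varphi(0)}\leq\frac{\varphi(0)}{r^2}+b
\leq\frac{\varphi(0)}{r^2}+\frac1{2r}\int_{-r}^r|\varphi''|+\int_{-r}^r|\varphi'''|.
\]
Apply this to the restriction of $u$ to the integral curve of $X_j$ issuing from $y$, and integrate in $y$. As the flow preserves $\mu$,
\[
\int_{\{u>0\}}\frac{|X_ju|^2}{u}\,d\mu\lesssim r^{-2}\|u\|_1+\|X_j^2u\|_1+r\|X_j^3u\|_1 .
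\]
Take $r=\sqrt t$ and sum over $j$.
\end{proof}

\begin{remark}\label{rem:nilp}
If the $X_j$'s generate a nilpotent Lie algebra, then $T_t$ is smoothing. This is the transference argument used e.g.\ in~\cite{RS,DS}. Some $G_k$ acts on $M$ on the right, preserving $\mu$, and $T_tf(x)=\int_{G_k}f(xa)h_t(a)\,da$, where $h_t$ is the heat kernel of $G_k$. Applying $X_J$ replaces $h_t$, up to a sign, by a right-invariant derivative of $h_t$ of homogeneous degree $|J|$. The $L^1$ norm of the latter is $C_Jt^{-|J|/2}$ by homogeneity.
\end{remark}

\section{Doubling and Gaussian estimates}\label{sec:gauss}
The idea of the next proof is the following. At time $t\gg r^2$ the heat kernel is mostly below $2/V(x,r)$. By Lemma~\ref{lem:fisher} it cannot have been much larger at an earlier, comparable time, when it was still concentrated in $B(x,r/2)$.

\begin{proposition}\label{prop:doubling}
If $(R^1_3)$ and $(R^\infty_1)$ hold, then $V(x,r)\lesssim V(x,r/2)$ for all $x\in M$ and $r>0$.
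\end{proposition}

\begin{proof}
Write $u_t=H_t(x,\cdot)$ and $a=2/V(x,r)$, and fix $t=(16Ar)^2$. The average $\bar u$ of $H_t(x',\cdot)$ over $x'\in B(x,r)$ satisfies $\bar u\leq a/2$ by the symmetry of $H_t$, and $\|u_t-\bar u\|_1\leq1/16$ by Lemma~\ref{lem:tv}. Since $u_t\leq2(u_t-\bar u)$ where $u_t>a$,
\begin{equation}\label{eq:level}
\int_{\{u_t>a\}}u_t\,d\mu\leq\frac18 .
\end{equation}
By Lemma~\ref{lem:disp} there is $c\in(0,1)$, independent of $x$ and $r$, such that for $s=ct$
\begin{equation}\label{eq:mass}
\int_{B(x,r/2)}u_s\,d\mu\geq\frac34 .
\end{equation}
Given $\Lambda>0$, define $\Phi$ by $\Phi(u)=0$ for $u\leq a$ and $\Phi'(u)=\min(1,\Lambda^{-1}\log(u/a))$ for $u\geq a$. For $u>0$,
\[
(u-a\e^\Lambda)_+\leq\Phi(u)\leq u\mathbf 1_{\{u>a\}},\qquad 0\leq\Phi''(u)\leq\frac1{\Lambda u}\quad\text{a.e.}
\]
The curve $\sigma\mapsto u_\sigma$ is $C^1$ in $L^2$ with values in the domain of $\Ls$, and $\Phi'$ is Lipschitz with $\Phi'(0)=0$. Therefore, by Lemma~\ref{lem:fisher},
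\[
-\frac d{d\sigma}\int_M\Phi(u_\sigma)\,d\mu=\int_M\Phi''(u_\sigma)|\nabla u_\sigma|^2\,d\mu\leq\frac C{\Lambda\sigma}.
\]
Choose $\Lambda=8C\log(1/c)$. Integrating over $[s,t]$ and using~\eqref{eq:level}, we get $\int_M\Phi(u_s)\,d\mu\leq1/4$. By~\eqref{eq:mass}, then, $3/4\leq1/4+a\e^\Lambda V(x,r/2)$. This means that $V(x,r)\leq4\e^\Lambda V(x,r/2)$.
\end{proof}

\begin{proposition}\label{prop:poincare}
If $(R^1_1)$ and $(R^\infty_1)$ hold, there is $K\geq1$ such that, for every ball $B=B(x_0,r)$ and every $f\in C^\infty(M)$, with mean $f_B$ on $B$,
\[
\int_B|f-f_B|^2\,d\mu\lesssim r^2\int_{B(x_0,Kr)}|\nabla f|^2\,d\mu .
\]
\end{proposition}

\begin{proof}
Let $t=(4Ar)^2$ and $x,x'\in B$. Then $D_t(x,x')\leq1/2$, so the minimum of $H_t(x,\cdot)$ and $H_t(x',\cdot)$ has integral at least $3/4$. By Lemma~\ref{lem:disp}, if $\Omega=B(x_0,Kr)$ with $K$ large, then $T_t^\Omega1\geq7/8$ on $B$. Hence the minimum of $H^\Omega_t(x,\cdot)$ and $H^\Omega_t(x',\cdot)$ has integral at least $1/2$. Integrating $|f(x)-f(x')|^2\leq2|f(x)-f(y)|^2+2|f(x')-f(y)|^2$ against it, we find
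\[
|f(x)-f(x')|^2\leq4I(x)+4I(x'),\qquad I(x)=\int_\Omega H_t^\Omega(x,y)|f(x)-f(y)|^2\,d\mu(y).
\]
Thus $\int_B|f-f_B|^2\,d\mu\leq8\int_\Omega I\,d\mu$. The Neumann semigroup $S_t$ of $\Omega$ dominates $T_t^\Omega$ and satisfies $S_t1=1$. By the spectral theorem,
\[
\int_\Omega I\,d\mu\leq2\langle f-S_tf,f\rangle_{L^2(\Omega)}\leq2t\int_\Omega|\nabla f|^2\,d\mu .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gauss}
If $(R^1_3)$ and $(R^\infty_1)$ hold, then $\mu$ is doubling and, for all $x,y\in M$ and $t>0$,
\begin{equation}\label{eq:LY}
\frac{\e^{-Cd(x,y)^2/t}}{V(y,\sqrt t)}\lesssim H_t(x,y)\lesssim\frac{\e^{-cd(x,y)^2/t}}{V(y,\sqrt t)} .
\end{equation}
Moreover, $T_t$ is smoothing if and only if $\mu$ is doubling and for all $I,J$ there are $C,c>0$ such that
\begin{equation}\label{eq:gauss}
|(X_I)_x(X_J)_yH_t(x,y)|\leq C\,t^{-\frac{|I|+|J|}2}\,\frac{\e^{-cd(x,y)^2/t}}{V(y,\sqrt t)},\qquad x,y\in M,\ t>0 .
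\end{equation}
\end{theorem}

\begin{proof}
On a complete, strongly local regular Dirichlet space, the doubling property and the Poincar\'e inequality of Proposition~\ref{prop:poincare} imply~\eqref{eq:LY}; see~\cite{SC,Sturm}. This gives the first statement. If $\mu$ is doubling,~\eqref{eq:gauss} implies that $T_t$ is smoothing by integration in $x$ or in $y$.

Suppose conversely that $T_t$ is smoothing. Since $H_t(\cdot,y)=T_{t/2}H_{t/2}(\cdot,y)$, by~\eqref{eq:LY}
\begin{equation}\label{eq:sup}
\|X_IH_t(\cdot,y)\|_\infty\lesssim t^{-|I|/2}V(y,\sqrt t)^{-1}
\end{equation}
for every $I$. We prove~\eqref{eq:gauss} for $|J|=0$ by induction on $|I|$. Assume that it holds for $u=X_IH_t(\cdot,y)$ with constant $c$. Taylor's formula along the flow of $X_j$ gives
\[
|X_ju(x)|\leq\frac2r\sup_{d(x,x')\leq r}|u(x')|+r\|X_j^2u\|_\infty .
\]
Take $r=\sqrt t\,\e^{-cd(x,y)^2/(4t)}$, so that $d(x',y)^2\geq d(x,y)^2/2-t$ in the supremum. The inductive hypothesis and~\eqref{eq:sup} yield~\eqref{eq:gauss} for $X_ju$, with constant $c/4$. The general case follows from doubling and the identity
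\[
(X_I)_x(X_J)_yH_t(x,y)=\int_M(X_I)_xH_{t/2}(x,z)\,(X_J)_yH_{t/2}(y,z)\,d\mu(z).\qedhere
\]
\end{proof}

The H\"older continuity of $H_t$ and the Gaussian bounds for its time derivatives are consequences of~\eqref{eq:gauss}. Also, if $\mu$ is doubling and $M$ is noncompact, then $\mu(M)=\infty$: choosing $z$ with $d(z)=2R$, one has $\mu(M\setminus B(o,R))\geq V(z,R)\gtrsim V(o,R)$ for every $R$. Hence the algebra theorem of~\cite[Section 5]{Bruno} takes the following form, where the spaces are those defined there.

\begin{corollary}
Suppose that $M$ is noncompact, $\inf_xV(x,1)>0$ and $T_t$ is smoothing. Let $\alpha>0$ and $q\in[1,\infty]$. Then $L^\infty\cap\dot B^{p,q}_\alpha$, $p\in[1,\infty]$, and $L^\infty\cap\dot F^{p,q}_\alpha$, $p\in(1,\infty)$, are algebras.
\end{corollary}

\section{Polynomials and the nilpotent quotient}\label{sec:poly}
For $k\geq0$, let
\[
\Ps_k=\{P\in C^\infty(M)\colon X_JP=0\ \text{whenever }|J|=k+1\},\qquad\Ps=\bigcup\nolimits_k\Ps_k .
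\]
We call the elements of $\Ps$ polynomials. For a general system of vector fields, they may reduce to the constants. No assumption on $T_t$ is made until Theorem~\ref{thm:liouville}. We begin with a Taylor formula, obtained by the compactness argument behind the Bramble--Hilbert lemma~\cite{BH}.

\begin{lemma}\label{lem:taylor}
The space $\Ps_k$ is finite dimensional, and its elements are $O((1+d(x))^k)$. There is $C_k$ such that, if $u\in C^\infty(M)$ and $E(u)=\max_{|J|=k+1}\|X_Ju\|_\infty$ is finite, then for some $P\in\Ps_k$
\[
|X_J(u-P)(x)|\leq C_k\,E(u)\,(1+d(x))^{k+1-|J|},\qquad x\in M,\ |J|\leq k .
\]
\end{lemma}

\begin{proof}
Let $\jmath(u)=(X_Ju(o))_{|J|\leq k}$. Integration along horizontal curves and descending induction on $|J|$ give
\begin{equation}\label{eq:jet}
|X_Ju(x)|\lesssim|\jmath(u)|(1+d(x))^{k-|J|}+E(u)(1+d(x))^{k+1-|J|},\qquad|J|\leq k .
\end{equation}
In particular $\jmath$ is injective on $\Ps_k$, and the first statement follows. After subtracting a polynomial from $u$, we may suppose that $\jmath(u)$ is orthogonal to $\jmath(\Ps_k)$. It is then enough to show that $|\jmath(u)|\lesssim E(u)$.

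If this fails, there are $u_n$ with $\jmath(u_n)\perp\jmath(\Ps_k)$, $|\jmath(u_n)|=1$ and $E(u_n)\to0$. By~\eqref{eq:jet} and the Arzel\`a--Ascoli theorem, along a subsequence $X_Ju_n$ converges locally uniformly for all $|J|\leq k$. The limit $P$ of $u_n$ satisfies $X_JP=0$ in the sense of distributions for $|J|=k+1$. Thus $\Ls^{k+1}P=0$, so $P$ is smooth by hypoellipticity and $P\in\Ps_k$. But $\jmath(P)$ is a unit vector orthogonal to $\jmath(\Ps_k)$, a contradiction.
\end{proof}

If $G_0$ is a closed connected subgroup of $G=G_q$, the left-invariant fields $\xi_j$ descend to $G_0\backslash G$, where we denote them by the same symbols. A polynomial on $G_0\backslash G$ is a function whose lift to $G$ is a polynomial in exponential coordinates.

\begin{proposition}\label{prop:quotient}
There are a group $G=G_q$, a closed connected subgroup $G_0$ and a surjective submersion $\pi\colon M\to W=G_0\backslash G$ with the following properties.
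\begin{itemize}
\item[\emph{(1)}] $\pi(o)=G_0$ and $\pi(xg)=\pi(x)[g]$ for all $x$ and $g$; in particular $\pi_*X_j=\xi_j$.
\item[\emph{(2)}] $\Ps$ consists of the functions $p\circ\pi$, with $p$ a polynomial on $W$. Two points lie in the same fibre if and only if they are not separated by $\Ps$.
\item[\emph{(3)}] $W$ is diffeomorphic to $\R^m$ for some $m\geq0$, and $\pi$ is a trivial fibre bundle with connected fibre $F=\pi^{-1}(\pi(o))$.
\end{itemize}
\end{proposition}

\begin{proof}
The $X_j$'s act on the finite-dimensional space $\Ps_k$, and any product of $k+1$ of them acts as zero. Hence $\xi_j\mapsto X_j$ defines a unipotent representation of $G_k$ on $\Ps_k$. By Taylor's formula, $[g]$ acts as $\tau_g$. Let $G_k$ act on the right on the dual $\Ps_k^*$, and let $\pi_k(x)\in\Ps_k^*$ be the evaluation at $x$. Then $\pi_k(xg)=\pi_k(x)[g]$, so that $W_k=\pi_k(M)$ is an orbit.

Orbits of unipotent representations have connected stabilizers, and are closed submanifolds diffeomorphic to Euclidean spaces~\cite[Section 3.1]{CG}. The map $\pi_k\colon M\to W_k$ is a submersion, because it carries the brackets of the $X_j$'s to those of the $\xi_j$'s, which span the tangent spaces of $W_k$.

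Restriction of functionals is a $G_{k+1}$-equivariant surjection $W_{k+1}\to W_k$. Since $\dim W_k\leq\dim M$, the dimensions are constant from some $q\geq1$ on. For $k\geq q$ the stabilizers of $\pi_{k+1}(o)$ and $\pi_k(o)$ in $G_{k+1}$ are nested, connected and of equal dimension, so $W_{k+1}\to W_k$ is a bijection. Set $\pi=\pi_q$, and let $G_0$ be the stabilizer of $\pi(o)$. This gives (1) and the second part of (2). Every $P\in\Ps$ equals $p\circ\pi$ with $p$ smooth, and $X_J(p\circ\pi)=(\xi_Jp)\circ\pi$. A smooth function on $G$ is a polynomial exactly when it is annihilated by all $\xi_J$ with $|J|$ large~\cite[Chapter 1]{FS}, and (2) follows.

Given $w\in W$, by Chow's theorem there is a family of words $g(w')$, with fixed indices and with times depending smoothly on $w'$ near $w$, such that $w[g(w')]=w'$. Then $(x,w')\mapsto xg(w')$, $x\in\pi^{-1}(w)$, is a local trivialization of $\pi$. As $W$ is contractible, the bundle is trivial, and $F$ is connected because $M$ is.
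\end{proof}

Let $d_W$ be the control distance of the $\xi_j$'s on $W$. Horizontal curves project to $W$, and lift to $M$ by completeness. Hence
\begin{equation}\label{eq:submetry}
d_W(\pi(y),w)=d(y,\pi^{-1}(w)),\qquad y\in M,\ w\in W .
\end{equation}
Let $\g=\g^1\supset\g^2\supset\cdots$ be the lower central series of the Lie algebra of $G$, let $\g_0$ be the Lie algebra of $G_0$, and put
\[
Q=\sum\nolimits_{\ell\geq1}\dim\big(\g^\ell/(\g^\ell\cap\g_0)\big)\geq m .
\]

\begin{proposition}\label{prop:volume}
If $F$ is compact, then $V(o,R)\asymp R^Q$ for $R\geq1$. If $F$ is not compact and $\inf_xV(x,1)>0$, then $V(o,R)\gtrsim R^{Q+1}$ for $R\geq1$.
\end{proposition}

\begin{proof}
Let $\nu$ be an invariant measure on $W$, and let $B_G(R)$ and $B_W(R)$ be the balls centred at the identity and at $\pi(o)$. The set $\log B_G(R)$ is comparable with $\{\|Y\|\leq R\}$. Using a basis of $\g_0$ adapted to the filtration $\g^\ell\cap\g_0$, we see that for $R\geq1$ the Haar measures of $G$ and $G_0$ satisfy
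\[
|B_G(R)|\asymp R^{\sum_\ell\dim\g^\ell},\qquad|G_0\cap B_G(R)|\asymp R^{\sum_\ell\dim(\g^\ell\cap\g_0)} .
\]
Since $B_W(R)$ is the image of $B_G(R)$, Weil's integration formula gives
\[
|B_G(R)|\leq\nu(B_W(R))\,|G_0\cap B_G(2R)|\leq|B_G(3R)| .
\]
Thus $\nu(B_W(R))\asymp R^Q$.

Write $d\mu=d\mu_w\,d\nu(w)$, with $\mu_w$ a smooth measure on $\pi^{-1}(w)$. As $\mu$ and $\nu$ are invariant, a word $g$ carries $\mu_w$ to $\mu_{w[g]}$. If $F$ is compact, then $\pi_*\mu$ is a multiple of $\nu$, and we conclude because by~\eqref{eq:submetry}
\[
B(o,R)\subset\pi^{-1}(B_W(R))\subset B(o,R+\operatorname{diam}F).
\]
Otherwise $F$ is connected and unbounded, so it contains points $z_i$ with $d(z_i)=2i$. The balls $B(z_i,1)$, $1\leq i\leq R$, are disjoint and project into $B_W(1)$. Hence $\mu_w(B(o,3R))\gtrsim R$ for some $w\in B_W(1)$. Translating by words of length $O(R)$, we get $\mu_{w'}(B(o,CR))\gtrsim R$ for all $w'\in B_W(R)$, and it remains to integrate in $w'$.
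\end{proof}

\begin{theorem}\label{thm:liouville}
Suppose that $T_t$ is smoothing.
\begin{itemize}
\item[\emph{(i)}] If $\Ls^nu=0$ and $|u(x)|\lesssim(1+d(x))^\beta$ for some $n\geq1$ and $\beta\geq0$, then $u\in\Ps_{\lfloor\beta\rfloor}$. In particular, $u$ is the lift of a polynomial on $W$.
\item[\emph{(ii)}] If $M$ is noncompact, then $W$ is not a point. Thus $M$ is diffeomorphic to $\R^m\times F$ with $m\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\psi$ be smooth on $\R$, with $\psi=0$ on $(-\infty,1/4]$ and $\psi=1$ on $[3/4,\infty)$. By Lemma~\ref{lem:disp}, for a small $c>0$ the function $\chi_R=\psi(T_{cR^2}\mathbf 1_{B(o,2R)})$ equals $1$ on $B(o,R)$ and vanishes outside $B(o,3R)$. Moreover $|X_J\chi_R|\lesssim R^{-|J|}$. If $u$ is as in (i), then $\int_Mu\,\Ls^n(\chi_RH_t(x,\cdot))\,d\mu=0$. By~\eqref{eq:gauss} we may let $R\to\infty$, and obtain $\partial_t^nT_tu(x)=0$. So $T_tu(x)$ is a polynomial in $t$ of degree less than $n$, with value $u(x)$ at $t=0$. Its $n$-th differences vanish, that is,
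\[
u=\sum_{i=1}^n(-1)^{i+1}\binom ni T_{it}u,\qquad t>0 .
\]
By~\eqref{eq:gauss} again, $|X_Ju(x)|\lesssim t^{-|J|/2}(1+d(x)+\sqrt t)^\beta$. If $|J|>\beta$ this tends to $0$ as $t\to\infty$, and (i) is proved.

Suppose now that $W$ is a point, so that polynomials are constant. Lemma~\ref{lem:taylor} with $k=2$ and $u=T_tf$ gives $|\Ls T_tf(o)|\lesssim t^{-3/2}\|f\|_\infty$. In other words $\|\partial_tH_t(o,\cdot)\|_1\lesssim t^{-3/2}$, and $H_t(o,\cdot)$ converges in $L^1$ to a probability density as $t\to\infty$. Since $H_t(o,\cdot)\lesssim V(o,\sqrt t)^{-1}$, this forces $\mu(M)<\infty$, and $M$ is compact.
\end{proof}

\begin{remark}
The generalized polynomials of~\cite{Bruno} are functions of polynomial growth~\cite[Section 2]{Bruno}, so by (i) they coincide with $\Ps$. By (ii) and Proposition~\ref{prop:volume}, for divergence-free vector fields satisfying the assumptions of~\cite[Section 5]{Bruno}, the volume growth is either linear or at least quadratic.
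\end{remark}

\section{Property $(T)$ and compactness of the fibres}\label{sec:T}
If $T_t$ is smoothing and $f$ is bounded, then $T_tf$ is smooth at scale $\sqrt t$. We now ask that the same be true of its translates, up to a negligible error. This is property $(T)$:

\smallskip
\noindent\emph{There is $\epsilon>0$ such that for every $k\in\N$ one can find $C,N>0$ for which the following holds. If $t\geq1$, $|g|\leq t^{1/2+\epsilon}$ and $\|f\|_\infty\leq1$, then there is $v\in C^\infty(M)$ with $|\tau_gT_tf-v|\leq Ct^{-k}$ on $B(o,t^{1/2+\epsilon})$ and}
\begin{equation}\label{eq:T}
\|X_Jv\|_\infty\leq C\,t^{-|J|/2}\big(1+|g|/\sqrt t\big)^N,\qquad|J|\leq k .
\end{equation}

We first give a sufficient condition. Let $\mathfrak l$ be the Lie algebra generated by the $X_j$'s. If it is finite dimensional, it is preserved by the maps $Z\mapsto\tau_g^{-1}Z\tau_g$, which are products of the operators $\exp(-s_i\operatorname{ad}X_{j_i})$. We say that $\mathfrak l$ has \emph{polynomial growth} if it is finite dimensional and the norms of these maps are bounded by a polynomial in $|g|$. This is the case when $\mathfrak l$ is nilpotent.

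\begin{lemma}\label{lem:lie}
If $\mathfrak l$ has polynomial growth and $T_t$ is smoothing, then $v=\tau_gT_tf$ satisfies~\eqref{eq:T} for all $t\geq1$, all words $g$ and $\|f\|_\infty\leq1$. In particular, $(T)$ holds.
\end{lemma}

\begin{proof}
The spans $\mathfrak l^\ell$ of the brackets of length at least $\ell$ are eventually constant, say for $\ell>r$. Expand the exponentials in $\tau_g^{-1}X_j\tau_g$. The terms of degree $\ell-1$, $\ell\leq r$, give brackets of length $\ell$ with coefficients $O(|g|^{\ell-1})$. The remainder belongs to $\mathfrak l^{r+1}$, and its norm is $O((1+|g|)^n)$ for some integer $n\geq r$. Since $\mathfrak l^{r+1}=\mathfrak l^{n+1}$ has a basis of brackets of length greater than $n$,
\[
\tau_g^{-1}X_j\tau_g=\sum\nolimits_{1\leq|I|\leq n'}c_I(g)X_I,\qquad|c_I(g)|\lesssim(1+|g|)^{|I|-1},
\]
for some $n'$. Multiplying these identities, we obtain
\[
\|X_J\tau_gT_t\|_{\infty\to\infty}\lesssim\sum\nolimits_{|J|\leq i\leq n'|J|}(1+|g|)^{i-|J|}\,t^{-i/2},
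\]
which gives~\eqref{eq:T} for $t\geq1$.
\end{proof}

By Lemma~\ref{lem:taylor}, near $o$ a function which is smooth at a large scale is almost constant along $F$. In the next lemma we use $(T)$ to carry this information away from $o$. Brackets $[\,\cdot\,]$ refer to the group $G=G_q$ of Proposition~\ref{prop:quotient}.

\begin{lemma}\label{lem:transport}
Suppose that $T_t$ is smoothing and $(T)$ holds. There is $\delta\in(0,1)$ with the following property. Let $K\geq1$ and $k\in\N$, let $R$ be large enough, and put $t=(R/2A)^2$ and $t'=R^{2-2\delta}$. Then, for $x,y\in B(o,KR)$ and $|g|,|h|\leq KR$,
\begin{itemize}
\item[\emph{(1)}] $D_{t'}(xg,yg)\lesssim R^{-1/2}d(x,y)+R^{-2}$;
\item[\emph{(2)}] $D_t(xcg,xc'g)\lesssim R^{-2}$ if $c,c'$ are words with $[c]=[c']$ and $|c|,|c'|\leq K$;
\item[\emph{(3)}] $D_t(zg,og)\lesssim R^{-k}$ if $z\in F$ and $d(z)\leq AR^{1-\delta}$;
\item[\emph{(4)}] $D_t(og,oh)\lesssim R^{-k}$ if $[g]=[h]$ and $g,h$ have at most $KR$ letters.
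\end{itemize}
The implicit constants may depend on $K$ and $k$.
\end{lemma}

\begin{proof}
Let $N$ be the exponent in $(T)$ for $k=2$. Choose $\delta>0$ with $\delta(N+1)\leq1/2$ and $(1-\delta)(1+2\epsilon)>1$. For large $R$, property $(T)$ then applies at both times $t$ and $t'$ to words of length $O(R)$ and points at distance $O(R)$ from $o$. Fix $f$ with $\|f\|_\infty\leq1$.

The function $v$ associated with $\tau_gT_{t'}f$ for $k=2$ satisfies $|\nabla v|\lesssim R^{-1+\delta+\delta N}\leq R^{-1/2}$, and the error is $O(t'^{-2})=O(R^{-2})$. This proves (1).

Next, let $v$ be associated with $\tau_gT_tf$ for $k=2$. Its second derivatives are $O(R^{-2})$, whence
\[
v(xc)=v(x)+\sum\nolimits_j\sigma_j(c)X_jv(x)+O(R^{-2}),
\]
where $\sigma_j(c)$ is the sum of the times of the letters of $c$ with index $j$. As $\sigma_j(c)$ depends only on $[c]$, (2) follows.

For (3), let $v$ be associated with $\tau_gT_tf$ at order $n+1$, and let $P\in\Ps_n$ be given by Lemma~\ref{lem:taylor}. Since $P(z)=P(o)$,
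\[
|v(z)-v(o)|\lesssim R^{-n-1}(1+d(z))^{n+1}\lesssim R^{-\delta(n+1)} ,
\]
and it suffices to take $n$ large.

To prove (4), put $c=gh^{-1}$, $n=\lceil R\rceil$, and $c_i=\delta_{i/n}c$ for $0\leq i\leq n$. Dilations are homomorphisms of $G$, so every $[c_i]$ is the identity. Therefore $z_i=oc_ic_{i-1}^{-1}$ belongs to $F$. We pass from $o=oc_{i-1}c_{i-1}^{-1}$ to $z_i$ by changing the letters of the first factor one at a time. The change corresponding to a letter $(j,s)$ of $c$ replaces a point $xb$ by $yb$, where $d(x,y)\leq|s|/n$ and $b$ is the rest of the word. By (1), with a larger $K$,
\[
D_{t'}(z_i,o)\lesssim R^{-1/2}|c|/n+R\cdot R^{-2}\lesssim R^{-1/2}.
\]
For large $R$, Lemma~\ref{lem:tv}~(2) gives $d(z_i)\leq AR^{1-\delta}$. Since $oc_ih=z_ic_{i-1}h$, statement (3) yields $D_t(oc_ih,oc_{i-1}h)\lesssim R^{-k-1}$. Sum over $i$, and observe that $oc_0h=oh$ and $oc_nh=og$.
\end{proof}

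We can now prove the structure theorem.

\begin{theorem}\label{thm:gromov}
Suppose that $T_t$ is smoothing. The following are equivalent.
\begin{itemize}
\item[\emph{(i)}] Property $(T)$ holds.
\item[\emph{(ii)}] The fibres of $\pi\colon M\to G_0\backslash G$ are compact, and there are $C>0$ and $\eta\in(0,1)$ such that, for all $x,y\in M$,
\begin{equation}\label{eq:isometry}
d_W(\pi(x),\pi(y))\leq d(x,y)\leq d_W(\pi(x),\pi(y))+C(1+d(x))^{1-\eta}.
\end{equation}
\end{itemize}
In this case $V(o,R)\asymp R^Q$ for $R\geq1$.
\end{theorem}

\begin{proof}
The last statement is Proposition~\ref{prop:volume}. By~\eqref{eq:submetry}, (ii) is equivalent to
\begin{equation}\label{eq:diam}
\operatorname{diam}\pi^{-1}(\pi(x))\lesssim(1+d(x))^{1-\eta},\qquad x\in M .
\end{equation}

Assume (i). We first show that $F$ is bounded. Suppose that $z\in F$ and that $R=d(z)$ is large, and put $t=(R/2A)^2$. Write $z=og$ with $|g|\lesssim R$. All the constants below are independent of $z$.

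Splitting letters if necessary, cut $g$ into $O(R)$ consecutive blocks of length at most $1$. By~\eqref{eq:ballbox}, each block can be replaced by a word with the same image in $G$, with bounded length and boundedly many letters. Doing so one block at a time, and using Lemma~\ref{lem:transport}~(2), we obtain a word $g'$ with $O(R)$ letters such that
\[
[g']=[g],\qquad|g'|\lesssim R,\qquad D_t(z,og')\lesssim R^{-1}.
\]
Since $z\in F$ and $G_0$ is connected, $[g]=\exp Y$ with $Y\in\g_0$ and $\|Y\|\lesssim R$. Let $n=\lceil R^q\rceil$, so that $\|Y/n\|\lesssim1$. By~\eqref{eq:ballbox} there are words $h$ and $g_1,\dots,g_{n-1}$, with boundedly many letters, such that
\[
[h]=\exp(Y/n),\quad|h|\lesssim1,\qquad[g_i]=\exp(iY/n),\quad|g_i|\lesssim R .
\]
Let $g_0$ be the empty word and $g_n=g'$. The point $oh$ lies in $F$ at bounded distance from $o$, and $[g_i]=[hg_{i-1}]$. By Lemma~\ref{lem:transport}~(4) and (3),
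\[
D_t(og_i,og_{i-1})\leq D_t(og_i,ohg_{i-1})+D_t(ohg_{i-1},og_{i-1})\lesssim R^{-q-1}.
\]
Summing over $i$, we get $D_t(z,o)\lesssim R^{-1}$. If $R$ is large, Lemma~\ref{lem:tv}~(2) gives $R=d(z)\leq A\sqrt t=R/2$, which is absurd. Hence $F$ is bounded.

Let now $x\in M$, and write $x=og$ with $|g|\lesssim1+d(x)$. The fibre through $x$ is $Fg$, and its diameter is at most $\operatorname{diam}F+2|g|$. So it is enough to prove~\eqref{eq:diam} when $R=d(x)$ is large. In that case Lemma~\ref{lem:transport}~(1) gives $D_{t'}(zg,x)\leq1$ for all $z\in F$, whence $d(zg,x)\leq AR^{1-\delta}$. This proves (ii), with $\eta=\delta$.

Assume conversely (ii). Let $T_t^W$ be the heat semigroup of the $\xi_j$'s on $W$. The diffusion generated by $-\Ls$ does not explode, by Lemma~\ref{lem:disp}, and projects to that of $W$. Thus $T_t(\phi\circ\pi)=(T_t^W\phi)\circ\pi$. Given $\|f\|_\infty\leq1$, write $f=\phi\circ\pi+f_0$, where $\phi(w)$ is the mean of $f$ with respect to $\mu_w$. Then $\|\phi\|_\infty\leq1$, and $f_0$ has mean zero on almost every fibre. By Remark~\ref{rem:nilp} and Lemma~\ref{lem:lie}, applied on $W$, the function $v=(\tau_gT_t^W\phi)\circ\pi$ satisfies~\eqref{eq:T}. It remains to estimate $\tau_gT_tf-v=\tau_gT_tf_0$.

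Fix $n\geq1$ and $t\geq1$. Let $u$ be bounded, with mean zero on almost every fibre, and suppose that $|u(x)|\leq(\sqrt t+d(x))^\beta$ for some $\beta\geq0$. For $\psi\in C_c(W)$,
\[
\int_MT_{t/n}u\cdot(\psi\circ\pi)\,d\mu=\int_Mu\cdot\big((T^W_{t/n}\psi)\circ\pi\big)\,d\mu=0 .
\]
Hence the continuous function $T_{t/n}u$ has mean zero on every fibre, and vanishes at some point of each. By~\eqref{eq:gauss}, $|\nabla T_{t/n}u(x)|\lesssim t^{-1/2}(\sqrt t+d(x))^\beta$. Integrate this along a shortest curve from $x$ to a zero in the same fibre. By~\eqref{eq:diam},
\[
|T_{t/n}u(x)|\lesssim t^{-1/2}(\sqrt t+d(x))^{\beta+1-\eta}.
\]
Starting from $f_0/2$ and $\beta=0$, after $n$ steps we reach
\[
|T_tf_0(x)|\leq C_n\,t^{-n/2}(\sqrt t+d(x))^{n(1-\eta)} .
\]
Choose $\epsilon>0$ with $(1/2+\epsilon)(1-\eta)<1/2$. As $n$ is arbitrary, $|T_tf_0|\lesssim t^{-k}$ on $B(o,2t^{1/2+\epsilon})$ for every $k$. This gives $(T)$.
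\end{proof}

\section{Examples}\label{sec:ex}
We close by applying the results to two classes of operators which extend those of~\cite[Section 8]{Bruno}.

\subsection{Homogeneous spaces}
Let $M$ be a homogeneous space, with an invariant measure, of a connected Lie group of polynomial growth, and let the $X_j$'s be induced by generators of its Lie algebra. The adjoint representation of such a group grows polynomially~\cite{Guivarch,DER}. By Lemma~\ref{lem:lie} and Theorem~\ref{thm:gromov}, if $T_t$ is smoothing then $M$ is a bundle with compact fibres over $G_0\backslash G$, and~\eqref{eq:isometry} holds.

If $M$ is itself a connected unimodular Lie group and the $X_j$'s are left invariant, polynomial growth need not be assumed, as it follows from Theorem~\ref{thm:gauss}. In this case $\Ps$ is invariant under left and right translations, so $F$ is a compact normal subgroup and $M/F$ is nilpotent. This agrees with~\cite{ERS}.

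The error in~\eqref{eq:isometry} cannot be replaced by a constant. Let $\mathbb H$ be the three-dimensional Heisenberg group with generators $\xi_1,\xi_2$, and let $M=\Gamma\backslash\mathbb H$ with $\Gamma=\exp(\Z\xi_2)$. Then $T_t$ is smoothing by Remark~\ref{rem:nilp}, and $(T)$ holds. A polynomial on $\mathbb H$ which is left invariant under $\Gamma$ is left invariant under $\exp(\R\xi_2)$, so $W$ is the Grushin plane $\exp(\R\xi_2)\backslash\mathbb H$. The fibre through $\Gamma\exp(R\xi_1)$ is the circle
\[
\big\{\Gamma\exp(R\xi_1)\exp\big(s(\xi_2-R[\xi_1,\xi_2])\big)\colon s\in\R/\Z\big\},
\]
whose diameter is comparable with $\sqrt R$ for large $R$.

Nor can the exponents $p=1,\infty$ in~\eqref{eq:intro} be replaced by all $p\in(1,\infty)$. On a nonamenable unimodular group such as $\mathrm{SL}_2(\R)$, the estimates hold for small times and $\|T_t\|_{p\to p}$ decays exponentially for $1<p<\infty$, see~\cite{VSCC}. Thus~\eqref{eq:intro} holds for these $p$, though the volume growth is exponential.

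\subsection{Grushin operators}
Let $M=\R^n\times\R$ with the Lebesgue measure and coordinates $(x',x'')$. Let $a_1,\dots,a_r$ be smooth functions on $\R^n$ with no common zero of infinite order. The vector fields $\partial_{x'_i}$ and $a_j(x')\partial_{x''}$ satisfy our standing assumptions, and
\[
\Ls=-\Delta_{x'}-\sum\nolimits_ja_j(x')^2\,\partial_{x''}^2 .
\]
The operator in~\cite{Bruno} corresponds to $a_j(x')=x'_j$.

\begin{proposition}
For these vector fields, $T_t$ is smoothing if and only if all the $a_j$'s are polynomials on $\R^n$.
\end{proposition}

\begin{proof}
If the $a_j$'s are polynomials, the Lie algebra $\mathfrak l$ is nilpotent and Remark~\ref{rem:nilp} applies. Suppose that $T_t$ is smoothing, and let $(x',x'')\in B(0,R)$ with $R\geq1$. Then $(0,x'')\in B(0,2R)$. Multiplying the controls of the fields $a_j\partial_{x''}$ by $\theta\in[-1,1]$, we see that $(0,\theta x'')\in B(0,2R)$. Hence $B(0,3R)$ contains the product of the unit ball of $\R^n$ with $[-|x''|,|x''|]$, and $|x''|\lesssim V(0,3R)$. By Theorem~\ref{thm:gauss}, the coordinate $x''$ has polynomial growth with respect to $d$. Since $\Ls x''=0$, Theorem~\ref{thm:liouville} shows that $x''\in\Ps$. Therefore $a_j=(a_j\partial_{x''})x''$ is annihilated by all derivatives in $x'$ of sufficiently high order.
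\end{proof}

\end{document}
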